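# Self-balancing tunable hexagonal optical lattices

Claude

*Autonomous unpublished manuscript*

## Abstract

Orbital physics in hexagonal optical lattices requires a precise three-fold rotation symmetry. In every static three-beam lattice, an imbalance of the beams breaks this symmetry at first order and has to be removed by calibration. Here, we design lattices that balance themselves. In a static seven-beam lattice, the asymmetry is of second order in all errors of beam power, phase, polarization and delay. For field errors of 0.5% it is below $1.3\times10^{-4}$, compared with a worst case of $10^{-2}$ for three beams and with $2.7\times10^{-3}$ after the high-precision calibration of Liu et al. We prove that no static lattice can balance itself with fewer beams, to a higher order, or with a passively stable geometry phase. The last restriction is lifted by a rapidly driven three-beam lattice, whose effective potential is self-balancing and exactly phase stable. All results are analytical.

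## 1. Introduction

Ultracold atoms in higher Bloch bands give access to orbital degeneracy in a controlled setting [1]. In hexagonal and triangular lattices they have revealed chiral, nematic and striped superfluids [2–4]. These states grow out of degeneracies that the lattice symmetry protects, so their study depends on how well the three-fold symmetry is realized.

These experiments use three laser beams, for which optical phase drifts only translate the potential [5]. Liu et al. [6] obtained a tunable boron nitride (BN) lattice by sending two frequencies along paths of unequal length. From the minima of the second band they reduced the phase errors between the two sublattices to $6\times10^{-4}\pi$. Kosch et al. [7] assigned a separate frequency to each pair of beams and identified the geometry phase as the parameter that controls the sublattice offset. This design is also used in recent Floquet experiments [8]. In all of these lattices the symmetry responds linearly to the beam intensities at the atoms. The beams are therefore balanced by measurement, for example pair by pair [3,9]. Such a calibration does not follow later drifts, and it cannot remove the position-dependent imbalance caused by Gaussian envelopes [10].

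In this manuscript, we remove the linear response itself, in the spirit of composite pulses [11]. Our static scheme makes every beam contribute equally to all three standing waves. It takes from Refs. [6,7] the use of several frequencies to select and phase the interference terms. Our driven scheme keeps three beams and uses the Kapitza potential [12] to make each standing wave depend on the beam that does not form it. To our knowledge, neither form of self-balancing has been proposed before. No experiment or simulation is reported.

Section 2 defines the asymmetry and introduces the seven-beam potential. Section 3 constructs the light field and bounds its errors. Section 4 derives the limits of all static schemes and then passes one of them by driving. Section 5 concludes.

## 2. Theoretical scheme for a self-balancing hexagonal potential

We consider scalar light shifts of the form

$$V(\mathbf r)=\bar V+\sum_{j=0}^{2}\left(c_je^{i\mathbf b_j\cdot\mathbf r}+\text{c.c.}\right),\tag{1}$$

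where $\mathbf b_j$ has length $b$ and azimuth $2\pi j/3$. The geometry phase $\Phi=\sum_j\arg c_j$ vanishes for the honeycomb lattice [7]. A translation makes the three phases $\arg c_j$ equal, so $V$ has three-fold symmetry exactly when the $|c_j|$ agree. With $c$ their nominal value, we define the asymmetry

$$\eta=\frac{\max_j|c_j|-\min_j|c_j|}{c}.\tag{2}$$

The potential then lies within $3\eta c$ of a symmetric one. By the min–max principle, so does every Bloch energy.

As a benchmark we take the final configuration of Ref. [6]. Up to a translation, $c_j=-(V_1+V_2e^{-i\Delta\theta_j})$, with $(V_1,V_2)=(7.87,7.23)E_R$ and nominally $\Delta\theta_j=2\pi/3$ modulo $2\pi$. Here $E_R$ is the recoil energy at 1064 nm. This gives $c=7.57E_R$, $|\Phi|=0.22$ and $|\bar V|=6.0c$. The reported residuals of the $\Delta\theta_j$ are $(2,-6,4)\times10^{-4}\pi$, where the third follows from their vanishing sum. They correspond to

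$$\eta\simeq\frac{\sqrt3\,V_1V_2}{2c^2}\times10^{-3}\pi=2.7\times10^{-3}.\tag{3}$$

Let beam $l$ have the in-plane wave vector $\mathbf q_l$, and let all its spectral components reach the atoms multiplied by a complex gain $g_l$. Any static lattice can then be written as

$$V(\mathbf r)=\sum_{l,m}g_l\bar g_mM_{lm}\,e^{i(\mathbf q_l-\mathbf q_m)\cdot\mathbf r},\tag{4}$$

where the Hermitian matrix $M$ contains the spectra and polarizations. We call the lattice *self-balancing* if, at the nominal gains, $\partial\ln|c_j|/\partial|g_l|$ is independent of $j$ for every beam $l$. Three beams never have this property, since $c_j\propto g_{j+1}\bar g_{j+2}$ whatever the spectrum. Amplitude errors of size $\epsilon$ can then produce $\eta\simeq2\epsilon$.

We instead use a hub beam with $\mathbf q_h=0$ and a ring of six beams with $\mathbf q_l=b(\cos\frac{l\pi}3,\sin\frac{l\pi}3)$, $l=0,\dots,5$. Twelve pairs are separated by $b$, namely six spokes and six neighboring ring pairs. We call them links. We set $M_{lm}=u>0$ on the links and $M_{lm}=0$ for all other pairs $l\ne m$. The potential has the form (1) with

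$$c_0=u\,(g_0\bar g_h+g_h\bar g_3+g_1\bar g_2+g_5\bar g_4).\tag{5}$$

The amplitudes $c_1$ and $c_2$ follow from $l\to l+2$ and $l\to l+4$. In each $c_j$, every ring beam appears once and the hub appears twice, which is the origin of the self-balancing. For real gains,

$$c_0-c_1=u\left[(g_h-g_1)(g_0-g_2)+(g_h-g_4)(g_3-g_5)\right].\tag{6}$$

Hence $|g_l-1|\le\epsilon<1$ implies $\eta\le2\epsilon^2$.

The geometry is tuned by an alternating phase on the ring. For $g_h=1$ and $g_l=e^{i(-1)^l\psi}$, Eq. (5) gives $c_j=4u\,e^{-i\psi/2}\cos(3\psi/2)$. The nominal parameters are thus

$$\Phi_0=-3\psi/2,\qquad c=4u\cos\Phi_0.\tag{7}$$

This covers $|\Phi_0|<\pi/2$, the whole range in which the unit cell has two wells [13]. Reversing $\psi$ exchanges the deep and shallow wells, as needed for loading the second band [6].

## 3. Construction of the seven-beam lattice

### 3.1. The light field

The hub propagates along $\mathbf n_h=\hat{\mathbf z}$. The ring beams propagate along $\mathbf n_l=R^l(\sin\vartheta,0,\cos\vartheta)$, where $R$ is the rotation by $60^\circ$ about $z$ and $0<\vartheta<\pi/2$. Thus $b=k\sin\vartheta$ for light of wave number $k$. The atoms are confined to the plane $z=0$. We normalize fields so that $V=\sigma\langle|\mathbf E|^2\rangle$, with $\sigma=+1$ for blue and $\sigma=-1$ for red detuning. Angle brackets denote time averages.

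To include polarization errors, we replace $g_l$ by a Jones matrix $J_l$ acting on the plane normal to $\mathbf n_l$. The pair $(l,m)$ then contributes $\sigma\operatorname{tr}(J_lC_{lm}J_m^\dagger)$ to Eq. (4), where $C_{lm}=\langle\mathbf E_l\mathbf E_m^\dagger\rangle$. We will make $C_{lm}$ vanish for unlinked pairs and arrange on the links

$$C_{lm}=\frac{\sigma u}{2}T_{lm},\qquad T_{lm}=1-\frac{\mathbf n_m\mathbf n_l^{\mathsf T}}{\mathbf n_l\cdot\mathbf n_m}.\tag{8}$$

The matrix $T_{lm}$ has trace 2 and singular values $0$, $1$ and $1/(\mathbf n_l\cdot\mathbf n_m)$. For any operators $X_l$ and $X_m$ on the respective transverse planes,

$$\operatorname{tr}(X_lT_{lm})=\operatorname{tr}X_l,\qquad\operatorname{tr}(T_{lm}X_m^\dagger)=\operatorname{tr}X_m^\dagger.\tag{9}$$

To first order, any Jones error therefore acts like a scalar gain. We realize Eq. (8) in three steps.

First, we define the real operator $A=(\sigma u/2)R^{-1}T_{10}$ on the plane normal to $\mathbf n_0$. We choose $d>2\|A\|=2u/(1+\cos^2\vartheta)$ and set

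$$Q_p=\tfrac16\left(d+Ae^{-ip\pi/3}+A^{\mathsf T}e^{ip\pi/3}\right),\qquad p=0,\dots,5.\tag{10}$$

These $2\times2$ matrices are positive definite, so each can be written as $Q_p=\mathbf a_p\mathbf a_p^\dagger+\mathbf a'_p\mathbf a_p'^\dagger$. With $\mathbf e_\pm=(\hat{\mathbf x}\pm i\hat{\mathbf y})/\sqrt2$ and $\mathbf v=T_{0h}\mathbf e_+$, we choose

$$\mathbf a_1=\frac{\mathbf v}{\sqrt{\mathbf v^\dagger Q_1^{-1}\mathbf v}},\qquad\mathbf a_5=\bar{\mathbf a}_1.\tag{11}$$

This is allowed because $Q_1-\mathbf a_1\mathbf a_1^\dagger$ is positive semidefinite of rank one and $Q_5=\bar Q_1$.

Second, we prepare a single beam with tones at detunings $n\Omega$ from the carrier. The spacing $\Omega$ lies far above all motional frequencies. The vector amplitudes are

$$\mathbf f_p=\sqrt{\tfrac{6-p}{6}}\,\mathbf a_p,\quad\mathbf f_{p-6}=\sqrt{\tfrac{p}{6}}\,\mathbf a_p,\quad\mathbf f_{p+6}=\sqrt{\tfrac{12-p}{18}}\,\mathbf a'_p,\quad\mathbf f_{p-12}=\sqrt{\tfrac{p+6}{18}}\,\mathbf a'_p.\tag{12}$$

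The first two sets of weights are those of the Fejér kernel. Summing over $n\equiv p$ modulo 6 gives $\sum\mathbf f_n\mathbf f_n^\dagger=Q_p$ and $\sum n\,\mathbf f_n\mathbf f_n^\dagger=0$. The coherence function $\Gamma(x)=\sum_n\mathbf f_n\mathbf f_n^\dagger e^{inx}$ therefore obeys

$$\Gamma(0)=d,\qquad\Gamma(\tfrac\pi3)=A,\qquad\Gamma(\tfrac{2\pi}3)=\Gamma(\pi)=0,\qquad\Gamma'(\tfrac{l\pi}3)=0\ \text{ for all integers }l.\tag{13}$$

Third, we split this beam into six copies with delays $\tau_l=l\pi/(3\Omega)$ and add a two-tone hub:

$$\mathbf E_l=R^l\sum_n\mathbf f_ne^{-in\Omega(t-\tau_l)},\qquad\mathbf E_h=B\left(\mathbf e_+e^{-i\Omega t}+\mathbf e_-e^{i\Omega t}\right).\tag{14}$$

Here $B=\sigma u\,(\frac3{10}\mathbf v^\dagger Q_1^{-1}\mathbf v)^{1/2}$, and the carrier phases are counted as part of $J_l$.

On the ring, $C_{lm}=R^l\,\Gamma(\frac{(l-m)\pi}{3})R^{-m}$. By Eq. (13), this equals Eq. (8) for neighbors and vanishes for other distinct beams. For the spokes we use $R\mathbf e_\pm=e^{\mp i\pi/3}\mathbf e_\pm$ and $B\mathbf f_{\pm1}=(\sigma u/2)T_{0h}\mathbf e_\pm$. Since $T_{0h}\hat{\mathbf z}=0$, we find

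$$C_{lh}=\frac{\sigma u}2R^lT_{0h}\left(\mathbf e_+\mathbf e_+^\dagger+\mathbf e_-\mathbf e_-^\dagger\right)R^{-l}=\frac{\sigma u}2T_{lh},\tag{15}$$

which completes the construction.

As an example, 532 nm light at $\vartheta=60^\circ$ reproduces the lattice constant of Ref. [6]. For $\sigma=+1$ and $d=2u$, in the polar and azimuthal polarization basis,

$$Q_1=\frac u6\begin{pmatrix}2.4&-0.6i\\0.6i&2.7\end{pmatrix},\qquad\mathbf v=\frac1{\sqrt2}\begin{pmatrix}2\\i\end{pmatrix}.$$

The mean light shift is $12d+2B^2=27.2u$. At $|\Phi_0|=0.22$ this is $7.0c$, close to the $6.0c$ of Ref. [6].

### 3.2. Precision of the lattice symmetry

We now write $J_l=g_l(1+X_l)$, with the nominal gains leading to Eq. (7) and arbitrary errors of operator norm $\|X_l\|\le\epsilon$. Our main result is that, for $\epsilon<\frac12\cos\Phi_0$, the potential has exactly the form (1) and

$$\boxed{\ \eta\le\frac{\epsilon^2}{\cos\Phi_0}\left(1+\frac1{\cos\vartheta}+\frac{2}{\cos\Phi_0-2\epsilon}\right).}\tag{16}$$

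To prove this, we note that unlinked pairs do not interfere for any $J_l$, since their $C_{lm}$ vanish. By Eq. (9), a link contributes

$$u\,g_l\bar g_m(1+x_l+\bar x_m+\rho_{lm}),\qquad x_l=\tfrac12\operatorname{tr}X_l,\qquad\rho_{lm}=\tfrac12\operatorname{tr}(X_lT_{lm}X_m^\dagger).$$

Every link has $\mathbf n_l\cdot\mathbf n_m\ge\cos\vartheta$. The singular values of $T_{lm}$ then give $|\rho_{lm}|\le\frac12(1+\sec\vartheta)\epsilon^2$.

We put $y_l=e^{-i(-1)^l\Phi_0}x_l$ on the ring and add the four links of Eq. (5). This yields

$$c_je^{i\psi/2}/u=4\cos\Phi_0+L_j+\rho_j,\qquad|\rho_j|\le2(1+\sec\vartheta)\epsilon^2,$$

$$L_0=2e^{-i\Phi_0}\operatorname{Re}x_h+y_5+y_0+y_1+\bar y_2+\bar y_3+\bar y_4,\tag{17}$$

with $L_1$ and $L_2$ obtained by shifting the ring index by 2 and 4.

A shift only changes which $y_l$ are conjugated. Hence $Z=4\cos\Phi_0+\operatorname{Re}L_j$ is independent of $j$. Since $|L_j|\le8\epsilon$, we have $Z\ge4(\cos\Phi_0-2\epsilon)>0$ and

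$$Z-|\rho_j|\le\frac{|c_j|}{u}\le Z+\frac{32\epsilon^2}{Z}+|\rho_j|.$$

Dividing the largest possible spread by $c/u=4\cos\Phi_0$ gives Eq. (16).

For the example above, $\epsilon=0.005$ gives $\eta\le1.3\times10^{-4}$. This allows, for instance, power errors of 1% in every beam, and it is twenty times below the calibrated value (3). Even $\epsilon=0.02$ gives $\eta\le2.1\times10^{-3}$.

Errors in the delays and in the tones are harmless as well.

*Delays.* Let the envelope delays be in error by $\xi_l/\Omega$, which includes an error in $\Omega$ itself. The ring terms do not change at first order, by Eq. (13). A spoke becomes $u\cos(\xi_l-\xi_h)$, because $\mathbf e_\pm^\dagger T_{0h}\mathbf e_\pm=1$.

*Tones.* Let the amplitudes, phases and polarizations of the $\mathbf f_n$ be arbitrary. Equation (14) still gives $C_{l+1,m+1}=RC_{lm}R^{-1}$ and $C_{l+1,h}=RC_{lh}R^{-1}$. The potential may acquire further harmonics, but it retains exact three-fold symmetry. Errors of the two hub tones amount to a matrix $J_h$, since $\mathbf e_\pm$ form a basis.

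Each type of error thus changes $V$, at first order, by a symmetric term and a translation. First-order changes add. If all these errors are present together with size $\epsilon$, then $V$ lies within $O(\epsilon^2)$ of a potential with exact three-fold symmetry.

Equation (16) also applies locally to slowly varying envelopes. For three in-plane Gaussian beams of waist $r_w$ crossing at the origin, $\ln|g_j|=-(r/r_w)^2\sin^2\alpha_j$, where $\alpha_j$ is the angle between $\mathbf r$ and beam $j$. The three values of $\sin^2\alpha_j$ spread by at least $3/4$. To leading order, $\eta\ge\frac34(r/r_w)^2$, which exceeds Eq. (3) already at $r=0.07r_w$. In the seven-beam lattice this effect is of order $(r/r_w)^4$.

The protection has the following conditions and limits.

- The optics after the splitter must act equally on all tones, and the hub must be free of stray tones.
- The gas must be two-dimensional. Averaging over its vertical profile multiplies all spokes by one factor, which can be absorbed in $B$.
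- The optical phases must be controlled. Three combinations only translate the lattice or do nothing, but the other four count towards $\epsilon$. This calls for phase locks or common-path optics [14].
- Errors in the beam directions are not removed. Their affine part strains the lattice, as in any scheme. The remainder is a position-dependent phase, which must stay below $\epsilon$ across the cloud.
- The overall depth and $\Phi$ still respond linearly. At $\Phi_0=0$, Eq. (17) gives $\delta\Phi=-\frac14\sum_l(-1)^l\operatorname{Im}x_l$, which involves a single combination of ring phases.

## 4. Optimization of the self-balancing lattice

### 4.1. Limits of static lattices

We now show that every self-balancing lattice of the form (4), with finitely many beams and any spectra and polarizations, has three properties:

1. It contains at least seven beams.
2. Its asymmetry has a nonzero term of second order in the amplitude errors.
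3. Its geometry phase depends at first order on the optical phase of some beam.

The seven-beam lattice is therefore optimal in beam number and in error order, and its need for phase control is unavoidable.

Beams with equal $\mathbf q_l$ may be merged, since this only restricts the errors considered. We absorb the nominal gains in $M$. A pair with $\mathbf q_l-\mathbf q_m=\mathbf b_j$ is given the weight $w_j(\mathbf q_m)=\operatorname{Re}(M_{lm}/c_j)$, and $w_j$ is zero elsewhere. We call the pair a link if its weight is nonzero. Then $\sum_{\mathbf q}w_j(\mathbf q)=1$, and self-balancing means that

$$w_j(\mathbf q)+w_j(\mathbf q-\mathbf b_j)=s(\mathbf q)\tag{18}$$

is independent of $j$.

**Number of beams.** Consider the convex hull of the wave vectors of all linked beams. At a corner $\mathbf q$, the points $\mathbf q+\mathbf b_j$ and $\mathbf q-\mathbf b_j$ cannot both lie in the hull. At most one term on the left of Eq. (18) is therefore nonzero. The corner has some link, so $s(\mathbf q)\neq0$, and it has exactly one link along each of the three axes.

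These links span at least $120^\circ$, so the hull has at least six corners. Suppose there were only six linked beams. All angles would then equal $120^\circ$ and all sides would be links, making the hull a regular hexagon of side $b$. The third link of a corner would end at the center, which is a seventh beam. This proves property 1.

**Order of the error.** For real gains $g_l=1+x_l$, the linear part of $c_j$, divided by its nominal value, is $\sum_l(s(\mathbf q_l)+it_{jl})x_l$ with real $t_{jl}$. The quadratic part of $|c_j|/c$ is

$$\sum_{\mathbf q_l-\mathbf q_m=\mathbf b_j}w_j(\mathbf q_m)\,x_lx_m+\frac12\Big(\sum_lt_{jl}x_l\Big)^2.\tag{19}$$

Suppose that it agrees for $j=0$ and $j=1$. The coefficients of $x_l^2$ give $t_{0l}=\pm t_{1l}$. Let $P$ and $N$ be the sets of beams with $t_{0l}\ne0$ and with the plus and minus sign, respectively.

The coefficients of $x_lx_m$ show that $l$ and $m$ are linked along $\mathbf b_0$ or $\mathbf b_1$ exactly when $t_{0l}t_{0m}\ne t_{1l}t_{1m}$. This happens exactly when one beam lies in $P$ and the other in $N$. Every corner has two such links and so belongs to $P\cup N$.

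If a corner lies in $P$, then $N$ has exactly two elements. All beams of $P$ are at distance $b$ from both, so $P$ has at most two elements. The same holds with $P$ and $N$ exchanged. This contradicts the existence of six corners and proves property 2.

**Geometry phase.** The derivative of $\Phi$ with respect to the phase of the beam at $\mathbf q$ is

$$\phi(\mathbf q)=\sum_j\left[w_j(\mathbf q-\mathbf b_j)-w_j(\mathbf q)\right].$$

We write $\hat s(\mathbf r)=\sum_{\mathbf q}s(\mathbf q)e^{i\mathbf q\cdot\mathbf r}$, and similarly for $w_j$ and $\phi$. With $\theta_j=\mathbf b_j\cdot\mathbf r$, Eq. (18) reads $(1+e^{i\theta_j})\hat w_j=\hat s$. Near $\mathbf r=0$ it follows that

$$\hat\phi=\sum_j(e^{i\theta_j}-1)\hat w_j=i\hat s\sum_j\tan\frac{\theta_j}2=i\hat s\prod_j\tan\frac{\theta_j}2,\tag{20}$$

where the last step uses $\sum_j\theta_j=0$. Since $\hat s(0)=2$, the right side does not vanish identically. Hence $\phi\ne0$, which proves property 3.

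### 4.2. A driven strategy with three beams

These limits rely on the potential being quadratic in the fields. A fast drive adds a quartic term.

We return to the three in-plane, $z$-polarized beams of Ref. [6], labeled so that $\mathbf b_j=\mathbf q_{j+1}-\mathbf q_{j+2}$. Each standing wave is formed at its own optical frequency [7], so that its complex amplitude can be set electronically. We take these waveforms to be exact. Omitting spatially uniform terms, we apply

$$V(\mathbf r,t)=\sum_jG_j\left[c_s+\Lambda F'\!\left(\omega t+\tfrac{2\pi j}3\right)\right]e^{i\mathbf b_j\cdot\mathbf r}+\text{c.c.},\qquad F(\tau)=\sum_{n=1}^3e^{2\pi in/3}\cos n\tau,\tag{21}$$

where $G_j=g_{j+1}\bar g_{j+2}$. The functions $F_j=F(\omega t+2\pi j/3)$ satisfy, for $j\neq j'$,

$$\langle F_j^2\rangle=\tfrac12\sum_ne^{4\pi in/3}=0,\qquad\langle F_j\bar F_{j'}\rangle=\tfrac12\sum_n\cos\tfrac{2\pi n}3=0,$$

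$$\langle F_jF_{j'}\rangle=\tfrac12\sum_ne^{4\pi in/3}\cos\tfrac{2\pi n}3=\tfrac34.\tag{22}$$

Following the standard treatment [12], we write the wave function as $e^{-iW/\hbar}\varphi$, with $W=(\Lambda/\omega)\sum_jG_jF_je^{i\mathbf b_j\cdot\mathbf r}+\text{c.c.}$ This leaves the density unchanged. For atoms of mass $m_a$, the function $\varphi$ evolves exactly under

$$H(t)=\frac{(\mathbf p-\nabla W)^2}{2m_a}+\langle V\rangle.\tag{23}$$

Its time average $H_{\rm eff}$ has the potential $\langle V\rangle+\langle|\nabla W|^2\rangle/2m_a$. By Eq. (22), the harmonics at $2\mathbf b_j$ and $\mathbf b_j-\mathbf b_{j'}$ cancel. The harmonic at $\mathbf b_j=-\mathbf b_{j+1}-\mathbf b_{j+2}$ survives. Using $\mathbf b_{j+1}\cdot\mathbf b_{j+2}=-b^2/2$ and $\bar G_{j+1}\bar G_{j+2}=|g_j|^2G_j$, we recover the form (1) with

$$c_j=G_j\left(c_s+\frac{3b^2\bar\Lambda^2}{8m_a\omega^2}\,|g_j|^2\right).\tag{24}$$

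We set both $c_s$ and $3b^2\bar\Lambda^2/(8m_a\omega^2)$ equal to $\frac12ce^{i\Phi_0/3}$. Since $G_0G_1G_2>0$, this gives

$$\boxed{\ |c_j|=c\,|g_0g_1g_2|\cosh\big(\ln|g_j|\big),\qquad\Phi=\Phi_0.}\tag{25}$$

The geometry phase is arbitrary and exactly independent of all beam powers and optical phases. For $\big|\ln|g_j|\big|\le\epsilon$, the asymmetry obeys $\eta\le e^{3\epsilon}(\cosh\epsilon-1)\simeq\epsilon^2/2$. At $\epsilon=0.005$ this is $1.3\times10^{-5}$.

We finally control the corrections at finite $\omega$, with $\Lambda/\omega$ fixed. Let $H_1$ and $H_2$ be of the form (23) or its time average, with propagators $U_1$ and $U_2$. Up to a constant, $H_1-H_2=D+\dot K$. Here $D$ is the difference of the effective potentials, and $K(t)$ is a time-periodic first-order differential operator. Duhamel's formula and an integration by parts give

$$\begin{aligned}U_1(t)-U_2(t)={}&-\frac i\hbar\int_0^tU_1(t,t')\Big[D-\frac i\hbar(H_1K-KH_2)\Big]U_2(t')\,dt'\\&-\frac i\hbar\big[K(t)U_2(t)-U_1(t)K(0)\big].\end{aligned}\tag{26}$$

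The third-order derivatives cancel in $H_1K-KH_2$. Moreover, $[\mathbf p^2,H_2]$ is a second-order operator with coefficients bounded independently of $\omega$. Gronwall's inequality then bounds $\|(1+\mathbf p^2)U_2(t')\varphi\|$ independently of $\omega$ on any finite time interval.

Suppose the coefficients of $K$ and their first two spatial derivatives are at most $\kappa$. Equation (26) then yields

$$\|(U_1-U_2)\varphi\|\le C_t\,(\sup|D|+\kappa)\,\|(1+\mathbf p^2)\varphi\|,\tag{27}$$

with $C_t$ independent of $\omega$ and $\epsilon$. We apply this estimate twice, with $H_1=H(t)$.

First, the choice $H_2=H_{\rm eff}$ has $D=0$ and $\kappa=O(1/\omega)$. The effective lattice (25) therefore describes the dynamics up to $O(1/\omega)$.

Second, we take for $H_2$ the same drive with every $|g_j|$ replaced by the geometric mean of the three. At any frequency, this Hamiltonian is exactly invariant under a $120^\circ$ rotation combined with a shift by one third of the drive period. Now $D=O(\epsilon^2)$ by Eq. (25), and $\kappa=O(\epsilon/\omega)$. Beam imbalance thus moves the state away from an exactly symmetric evolution by only $O(\epsilon^2+\epsilon/\omega)$.

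This result is asymptotic, and we have not evaluated $C_t$ or the heating rate. Corrections at finite $\omega$ need not preserve time-reversal symmetry. The drive is also costly. The depth of Ref. [6] requires $|\Lambda|=\hbar\omega\sqrt{2c/9E_R}=1.3\hbar\omega$, which is about $17c$ for $\hbar\omega=100E_R$.

## 5. Summary and outlook

We have designed two tunable hexagonal lattices whose three-fold symmetry survives beam imbalance at first order. The table compares them with static three-beam lattices.

| Lattice | Errors included | Asymmetry $\eta$ | Value at $\epsilon=0.005$ |
|---|---|---|---|
| Static three-beam [6–9] | amplitudes | up to $\simeq2\epsilon$ | $1.0\times10^{-2}$ |
| Seven-beam, $\Phi_0=0$ | amplitudes | $\le2\epsilon^2$ | $5\times10^{-5}$ |
| Seven-beam, $\Phi_0=0.22$, $\vartheta=60^\circ$ | amplitudes, phases, polarizations | Eq. (16) | $1.3\times10^{-4}$ |
| Driven three-beam, $\omega\to\infty$ | amplitudes, arbitrary phases | $\lesssim\epsilon^2/2$ | $1.3\times10^{-5}$ |

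The three new values lie well below the calibrated residual $2.7\times10^{-3}$ of Ref. [6]. The static scheme needs about the same light shift as existing lattices, together with a phase control that no static self-balancing lattice can avoid. The driven scheme needs no phase control but much more light. Either could be tested with the second-band method of Ref. [6], by unbalancing one beam on purpose and checking that the linear shift of the band minima is suppressed. It remains open whether another nonlinear response can provide self-balancing and passive phase stability at moderate power.
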